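\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsthm,amsfonts,amsmath}
\biboptions{sort&compress}

\begin{document}

\begin{frontmatter}

\title{Exact values of Kolmogorov widths of Weyl--Nagy classes of small smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every fractional order $0<r<1$ and every $n\in\mathbb N$ we find the Kolmogorov and linear widths of dimensions $2n-1$ and $2n$ of the Weyl classes $W^r_\infty$ in $C$ and $W^r_1$ in $L$. All of them are equal to
\begin{equation*}
\frac{4\sin(r\pi/2)}{\pi n^r}\sum_{\nu=0}^\infty\frac1{(2\nu+1)^{r+1}},
\end{equation*}
and the trigonometric polynomials of order $n-1$ form an optimal subspace.
We prove the same optimality for the Weyl--Nagy classes $W^r_{\beta,\infty}$ and $W^r_{\beta,1}$, $0<r<1$, except when
$r<\operatorname{dist}(\beta,2\mathbb Z)<\frac2\pi\arctan\frac2\pi=0.3609\ldots$
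This covers the conjugate Weyl classes and all integer $\beta$ for every $r\in(0,1)$, and all real $\beta$ for $0.361\le r<1$.
Kushpel's condition $C_{y,2n}$ fails for the Weyl kernel. We replace it by a weighted inequality for $SK$-splines with free knots.
\end{abstract}

\end{frontmatter}

\section{Introduction}

We write $C$, $L_p$ and $L=L_1$ for the usual spaces of real $2\pi$-periodic functions, with norms $\|\cdot\|_C$ and $\|\cdot\|_p$. For $r>0$ and $\beta\in\mathbb R$, the Weyl--Nagy kernel is the summable function
\begin{equation*}
B_{r,\beta}(t)=\sum_{k=1}^\infty k^{-r}\cos\left(kt-\frac{\beta\pi}2\right).
\end{equation*}
The class $W^r_{\beta,p}$, $p=1,\infty$, consists of the functions
\begin{equation*}
f(x)=A+\frac1\pi\int_{-\pi}^{\pi}B_{r,\beta}(x-t)\varphi(t)\,dt=A+(B_{r,\beta}\ast\varphi)(x),
\end{equation*}
where $A\in\mathbb R$, $\|\varphi\|_p\le1$ and $\varphi\perp1$.
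The choice $\beta=r$ gives the class $W^r_p$ of functions whose Weyl derivative of order $r$ lies in the unit ball of $L_p$. The choice $\beta=r+1$ gives the conjugate class $\widetilde W^r_p$.

Let $X=C$ for $p=\infty$ and $X=L$ for $p=1$, and let $\mathcal T_{2n-1}$ be the space of trigonometric polynomials of order at most $n-1$. For $W=W^r_{\beta,p}$, the best approximation, the Kolmogorov width and the linear width are
\begin{gather*}
E_n(W)_X=\sup_{f\in W}\inf_{T\in\mathcal T_{2n-1}}\|f-T\|_X,\qquad
d_m(W,X)=\inf_{F}\sup_{f\in W}\inf_{g\in F}\|f-g\|_X,\\
\delta_m(W,X)=\inf_{\Lambda}\sup_{f\in W}\|f-\Lambda f\|_X .
\end{gather*}
Here $F$ runs over the $m$-dimensional subspaces of $X$, and $\Lambda$ over the bounded linear operators in $X$ of rank at most $m$. The books \cite{Korneichuk,Pinkus,Tikhomirov} give the history of these quantities.

This paper concerns small smoothness, $0<r<1$. In this range the best approximations were found by Dzyadyk \cite{Dzyadyk53} for $\beta=r$, by Stechkin \cite{Stechkin} for $r\le\beta\le2-r$, and by Dzyadyk \cite{Dzyadyk74} for all $\beta$ (see also \cite[chapter 7]{Stepanets}). Put $\varphi_n(t)=\operatorname{sgn}\sin nt$ and
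\begin{equation}\label{K}
K_{r,\beta}=\|B_{r,\beta}\ast\varphi_1\|_C=\frac4\pi\max_{x}\left|\sum_{\nu=0}^\infty\frac{\sin((2\nu+1)x-\beta\pi/2)}{(2\nu+1)^{r+1}}\right|.
\end{equation}

\textbf{Theorem 1 (V.K.~Dzyadyk \cite{Dzyadyk74}).}
\textit{For $0<r<1$, $\beta\in\mathbb R$ and $n\in\mathbb N$,}
\begin{equation*}
E_n(W^r_{\beta,\infty})_C=E_n(W^r_{\beta,1})_L=\frac1\pi\min_{T\in\mathcal T_{2n-1}}\|B_{r,\beta}-T\|_1=\frac{K_{r,\beta}}{n^r}.
\end{equation*}

If $T^*$ attains this minimum, then $A+B_{r,\beta}\ast\varphi\mapsto A+T^*\ast\varphi$ is the restriction of a Fourier multiplier with values in $\mathcal T_{2n-1}$. Hence
\begin{equation}\label{upper}
d_{2n-1}(W^r_{\beta,p},X)\le\delta_{2n-1}(W^r_{\beta,p},X)\le K_{r,\beta}\,n^{-r}.
\end{equation}
Whether any other subspace does better thus comes down to the inequalities
\begin{equation}\label{lower}
d_{2n}(W^r_{\beta,\infty},C)\ge K_{r,\beta}\,n^{-r},\qquad
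d_{2n}(W^r_{\beta,1},L)\ge K_{r,\beta}\,n^{-r}.
\end{equation}

Exact lower bounds for widths of convolution classes are known in two main situations:
\begin{itemize}
\item for the classes $W^r_p$ with $r\in\mathbb N$, and for cyclic variation diminishing kernels, where one can count zeros (see \cite{Korneichuk,Pinkus,Tikhomirov});
\item for kernels that satisfy Kushpel's condition $C_{y,2n}$ \cite{Kushpel}, in particular for Poisson kernels with a small parameter \cite{Kushpel,Shevaldin92} or with $n$ large \cite{SB}.
\end{itemize}
Lower estimates for classes with a bounded derivative of non-integer order were obtained by Shevaldin \cite{ShevaldinDAN,Shevaldin93}. We know of no pair $(r,\beta)$ with $0<r<1$ for which \eqref{lower} had been proved for all $n$.

Our starting point is Kushpel's condition, as used by Serdyuk and Bodenchuk \cite{SB}. An $SK$-spline is, up to an additive constant, the convolution of the kernel with a step function of mean zero. Take the spline with knots $k\pi/n$ that equals $1$ at one of the nodes $y+k\pi/n$ and $0$ at the others, where $y$ is an extremal point of the convolution with $\varphi_n$. The condition $C_{y,2n}$ asks that its step function alternate in sign. In \cite{SB} this is verified without counting zeros: the quantity whose sign matters is split into a positive main term and a remainder, and explicit estimates show that the main term is larger.

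For the Weyl kernel with $0<r<1$ and $n\ge2$, the condition itself is false. Here $y=0$, and the values of a spline at the nodes arise from its steps by discrete convolution with a multiple of $a_m=(m+1)^r-m^r$, $m\ge0$. This sequence is strictly log-convex. By Kaluza's theorem \cite{Kaluza}, $1/\sum a_mz^m=1-\sum_{m\ge1}b_mz^m$ with $b_m\ge0$, and $b_1,b_2>0$. So two neighbouring steps of the spline above are both negative.

Like \cite{SB}, we compare a main term with a remainder, but for $SK$-splines with free knots and steps $\pm1$. Such a spline is tested at one point of each knot interval, with a weight equal to the length $h_j$ of that interval. The weights are essential for $r<1$. Without them the main term would be the concave sum $\sum h_j^r$, which is largest for equal lengths. With them it is the convex sum $\sum h_j^{1+r}$, and its convexity absorbs the remainder (Lemmas 1--3). This settles the case $|\beta|\le r$. For $\beta$ near $1$ we use different weights, which come from a Blaschke product (Lemma 4).

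Several tools are borrowed. The passage from splines to widths by Borsuk's theorem is classical \cite{HobbyRice,Korneichuk,Pinkus}. Decomposition into exponential kernels, which is close to the absolute monotonicity in \cite{Dzyadyk74}, was used in \cite{GLL} to prove that minimizers of quadratic energies are periodic; see \cite{DPPS} for fractional energies. Blaschke products entered the theory of widths in \cite{FM}. The weights in Lemma 4 are Clark measures \cite{Clark}, and the change of variables there is familiar from composition operators \cite{Shapiro}.

\section{Main results}

Set $\beta^*=\operatorname{dist}(\beta,2\mathbb Z)\in[0,1]$ and $\beta_0=\frac2\pi\arctan\frac2\pi=0.3609\ldots$ We shall assume that
\begin{equation}\label{cond}
\beta^*\le r\qquad\text{or}\qquad\beta^*\ge\beta_0 .
\end{equation}

\textbf{Theorem 2.}
\textit{If $0<r<1$ and $\beta$ satisfies \eqref{cond}, then both inequalities \eqref{lower} hold for every $n\in\mathbb N$.}

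\textbf{Proof.}
For $N\in\mathbb N$, let $\Gamma_N$ be the set of $2\pi$-periodic step functions $\varphi\perp1$ that take the values $\pm1$ and change sign exactly $2N$ times on a period. We shall prove that
\begin{equation}\label{key}
\|B_{r,\beta}\ast\varphi-c\|_C\ge K_{r,\beta}N^{-r},\qquad\varphi\in\Gamma_N,\ c\in\mathbb R .
\end{equation}
Since $B_{r,\beta+2}=-B_{r,\beta}$ and $B_{r,-\beta}(t)=B_{r,\beta}(-t)$, both $K_{r,\beta}$ and the validity of \eqref{key} depend on $\beta$ only through $\beta^*$.

We first check that \eqref{key} implies \eqref{lower}. Let $S=\{\xi\in\mathbb R^{2n+1}:\sum|\xi_i|=2\pi\}$. For $\xi\in S$, cut $[0,2\pi]$ into consecutive intervals of lengths $|\xi_i|$ and let $\varphi_\xi=\operatorname{sgn}\xi_i$ on the $i$th interval. The map $\xi\mapsto\varphi_\xi$ is odd and continuous into $L$, and $\xi\mapsto B_{r,\beta}\ast\varphi_\xi$ is continuous into $C$. The number of sign changes of $\varphi_\xi$ on the circle is even and at most $2n+1$. Hence $\varphi_\xi\in\Gamma_N$ with $N\le n$ whenever $\varphi_\xi\perp1$.

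Let $F\subset X$ have dimension $2n$, and suppose that the deviation $d$ of the class from $F$ is finite. Then $F$ contains the constants, so it has a basis $1,e_1,\dots,e_{2n-1}$.

Let $X=L$. By Borsuk's theorem, $\varphi_\xi\perp F$ for some $\xi\in S$. Taking the supremum over $\|g\|_1\le1$, $g\perp1$, we obtain
\begin{equation*}
d\ge\sup_g\int_{-\pi}^{\pi}(B_{r,\beta}\ast g)\,\varphi_\xi\,dt=\min_c\|B_{r,-\beta}\ast\varphi_\xi-c\|_C\ge K_{r,\beta}n^{-r}.
\end{equation*}

Let $X=C$ and $1<q<\infty$. The best approximation to $B_{r,\beta}\ast\varphi_\xi$ from $F$ in $L_q$ is unique, and it is odd and continuous in $\xi$. By Borsuk's theorem there is $\xi_q\in S$ for which $\varphi_{\xi_q}\perp1$ and the coefficients of $e_1,\dots,e_{2n-1}$ vanish. Thus $\|B_{r,\beta}\ast\varphi_{\xi_q}-c_q\|_q\le(2\pi)^{1/q}d$ for some constant $c_q$. Let $q\to\infty$ along a sequence on which $\xi_q\to\xi$ and $c_q\to c$. Then $\varphi_\xi\perp1$ and $\|B_{r,\beta}\ast\varphi_\xi-c\|_C\le d$, so \eqref{key} gives $d\ge K_{r,\beta}n^{-r}$.

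We turn to \eqref{key}, assuming $0\le\beta\le1$. Fix $\varphi\in\Gamma_N$ and put $\chi(x)=\varphi(\pi x/N)$. Number the jumps $x_j$ of $\chi$ so that $\chi=(-1)^j$ on $(x_j,x_{j+1})$, and let $h_j=x_{j+1}-x_j$. Sums over $j$ are taken over $j=0,\dots,2N-1$, so that
\begin{equation}\label{sums}
\sum_jh_j=2N,\qquad\sum_j(-1)^jh_j=0 .
\end{equation}
Define
\begin{equation*}
u^\pm_\lambda(x)=\lambda\int_0^\infty e^{-\lambda t}\chi(x\mp t)\,dt,\qquad
f^\pm(x)=\int_0^\infty u^\pm_\lambda(x)\,\lambda^{-1-r}d\lambda .
\end{equation*}
A primitive of $\chi$ has oscillation at most $N$, so $|u^\pm_\lambda|\le\min\{1,N\lambda\}$ and the last integral converges uniformly. For $\tau>0$ we have
\begin{equation*}
\int_0^\infty\frac{\lambda^{-r}\,d\lambda}{\lambda\pm i\tau}=\frac{\pi}{\sin\pi r}\,\tau^{-r}e^{\mp ir\pi/2}.
\end{equation*}
A comparison of Fourier coefficients therefore gives
\begin{equation}\label{repr}
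(B_{r,\beta}\ast\varphi)\Big(\frac{\pi x}N\Big)=\Big(\frac\pi N\Big)^r\big(c_+f^+(x)+c_-f^-(x)\big),\quad
c_\pm=\frac1\pi\sin\frac{(r\pm\beta)\pi}2 .
\end{equation}

For $0\le\theta\le1$ put
\begin{gather*}
U_\theta(s)=1-\frac{2e^{-\theta s}}{1+e^{-s}},\qquad M(\theta)=\int_0^\infty U_\theta(s)s^{-1-r}ds,\\
\Phi(\theta)=c_+M(\theta)+c_-M(1-\theta).
\end{gather*}
If $\varphi=\varphi_N$, then $u^+_\lambda(\theta)=U_\theta(\lambda)$ and $u^-_\lambda(\theta)=U_{1-\theta}(\lambda)$. Hence
\begin{equation}\label{Phi}
(B_{r,\beta}\ast\varphi_1)(\pi\theta)=\pi^r\Phi(\theta),\qquad K_{r,\beta}=\pi^r\max_{[0,1]}|\Phi| .
\end{equation}
The function $M$ is increasing and concave, and $M(0)=-M(1)$. Consequently $\Phi(0)=-\Phi(1)$.

If $r\le\beta\le1$, then $c_-\le0<c_+$ and $\Phi$ increases. The maximum in \eqref{K} is then attained at $x=0$:
\begin{equation}\label{Ksector}
K_{r,\beta}=\frac4\pi\sin\frac{\beta\pi}2\sum_{\nu=0}^\infty\frac1{(2\nu+1)^{r+1}},\qquad r\le\beta\le1 .
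\end{equation}
If $0\le\beta\le r$, then $c_\pm\ge0$ and $\Phi$ is concave, so $\max|\Phi|=\max\Phi$. For some $\theta_0\in[0,1]$ we thus have
\begin{equation}\label{theta0}
\pi^{-r}K_{r,\beta}=\Phi(\theta_0)\ge\Phi(1/2)=(c_++c_-)M(1/2).
\end{equation}

The first lemma separates the weighted sum into a main term and a remainder.

\textbf{Lemma 1.}
\textit{For every $\theta\in[0,1]$,}
\begin{equation}\label{L1}
\sum_j(-1)^jh_jf^+(x_j+\theta h_j)\ge\sum_j\big(M(\theta)h_j^{1+r}-R_\theta(h_j)\big),
\end{equation}
\textit{where}
\begin{gather*}
R_\theta(h)=4\int_0^\infty\omega(\lambda h)\Big(\sqrt{\varkappa(\lambda h)}-\sqrt{\varkappa(\lambda)}\Big)^2\lambda^{-2-r}d\lambda,\\
\varkappa(s)=e^{(1/2-\theta)s}\frac s{\sinh s},\qquad
\omega(s)=\frac{\sinh(s/2)}{4(\cosh(s/2)-2+\sqrt2)} .
\end{gather*}
\textit{The same inequality holds with $f^-(x_{j+1}-\theta h_j)$ in place of $f^+(x_j+\theta h_j)$.}

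\textbf{Proof.}
The last assertion follows from \eqref{L1} by reflection. Fix $\lambda>0$, write $u=u^+_\lambda$, and let $q_j=\frac12(1-(-1)^ju(x_j))\in(0,1)$. Since $u'=\lambda(\chi-u)$,
\begin{equation*}
(-1)^ju(x_j+t)=1-2q_je^{-\lambda t}\quad(0\le t\le h_j),\qquad q_{j+1}=1-e^{-\lambda h_j}q_j .
\end{equation*}
By periodicity, the numbers
\begin{equation*}
\Xi_j=2\sqrt{q_{j+1}(1-q_{j+1})}-2\sqrt{q_j(1-q_j)}
\end{equation*}
have sum zero.

Consider one interval and write $s=\lambda h_j$, $\rho=e^{-s}$, $q=q_j$. Put
\begin{equation*}
w=(1+\rho)q-1,\qquad y=2w\sinh\frac s2,\qquad
z=\frac12\sqrt{\frac{1-\rho q}q}+\frac12\sqrt{\frac{1-q}{\rho q}} .
\end{equation*}
Then
\begin{equation}\label{cell}
(-1)^j\lambda h_j\,u(x_j+\theta h_j)=sU_\theta(s)-\varkappa(s)y .
\end{equation}
From $\Xi_j=2\sqrt q\,\big(\sqrt{\rho(1-\rho q)}-\sqrt{1-q}\big)$ and $\rho(1-\rho q)-(1-q)=(1-\rho)w$ we get $z\,\Xi_j=y$. The radicands in $z$ equal $1-w/q$ and $1-w/(\rho q)$, so
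\begin{equation*}
1-z=\frac w2\,\Sigma,\qquad
\Sigma=\frac1{q+\sqrt{q(1-\rho q)}}+\frac1{\rho q+\sqrt{\rho q(1-q)}} .
\end{equation*}
By the inequality between the arithmetic and geometric means,
\begin{align}
\varkappa(s)y-\varkappa(\lambda)\Xi_j&=\frac{4\sinh(s/2)}\Sigma\,(1-z)\Big(\varkappa(s)-\frac{\varkappa(\lambda)}z\Big)\notag\\
&\le\frac{4\sinh(s/2)}\Sigma\Big(\sqrt{\varkappa(s)}-\sqrt{\varkappa(\lambda)}\Big)^2.\label{amgm}
\end{align}

To bound $\Sigma$, note that $aP+b\sqrt{P(1-P)}\le\frac12(a+\sqrt{a^2+b^2})$ for $P\in[0,1]$. Apply this to the two denominators, with $P=\rho q$ and $P=q$ respectively. With $Z=\cosh(s/2)\ge1$, the result is
\begin{equation*}
\Sigma\ge2\sqrt{1+\rho}+2\sqrt{1+\rho^{-1}}-4=4\big(\sqrt{Z^2+Z}-1\big)\ge4(Z-2+\sqrt2).
\end{equation*}
Hence $\sinh(s/2)/\Sigma\le\omega(s)$. Now sum \eqref{cell} over $j$, add $\varkappa(\lambda)\sum\Xi_j=0$, and use \eqref{amgm}. Multiplying by $\lambda^{-2-r}$ and integrating over $\lambda$, we arrive at \eqref{L1}. This proves Lemma 1.

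The next lemma collects the numerical bounds needed for the remainder. Let
\begin{equation*}
Q=\frac{(\varkappa')^2}\varkappa,\qquad m_\alpha=\int_0^\infty Q(s)s^\alpha ds\quad(\alpha>-1).
\end{equation*}
By H\"older's inequality, $m_\alpha$ is a log-convex function of $\alpha$.

\textbf{Lemma 2.}
\textit{For all $\theta\in[0,1]$ and $s>0$,}
\begin{gather}
\omega(s)\le\min\{0.31,\ 0.27s^{1/3},\ 0.25s^{1/2}\},\label{om}\\
m_0\le0.9,\qquad m_{-1/2}\le1.2,\qquad m_{1/3}\le1.53 .\label{mom}
\end{gather}

\textbf{Proof.}
Let $x=s/2$ and $b=2-\sqrt2$. The Cauchy--Schwarz inequality gives $b+\sqrt{1-b^2}\sinh x\le\cosh x$. Hence $\omega\le(4\sqrt{1-b^2})^{-1}<0.31$, and so $\omega(s)\le\frac14\sqrt s$ for $s\ge1.54$. For $x\le0.77$, the inequality $\omega(s)\le\frac14\sqrt s$ is equivalent to
\begin{equation*}
\sqrt x\,\frac{\sinh x}x\le\sqrt2\,(\cosh x-b).
\end{equation*}
The left side is at most $\sqrt x\,(1+0.172x^2)\le0.38+0.658x+0.151x^2$. The right side is at least $0.585+0.707x^2$. The difference $0.205-0.658x+0.556x^2$ has no real zeros, so the inequality holds. The middle bound in \eqref{om} follows from the other two, because $0.25^{2/3}\,0.31^{1/3}<0.27$.

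Now put $a=\theta-\frac12\in[-\frac12,\frac12]$ and $v(s)=a+\coth s-1/s$. Then $\varkappa'=-v\varkappa$ and $Q=v^2\varkappa$, and integration by parts gives
\begin{equation}\label{parts}
m_0=a+\int_0^\infty v'\varkappa\,ds,\qquad m_1=1+\int_0^\infty sv'\varkappa\,ds .
\end{equation}
Write $\sinh^2s=s^2(1+H)$. In the series $H=\frac13s^2+\frac2{45}s^4+\dots$ the ratio of consecutive coefficients is at most $\frac2{15}$, so $s^2/H\ge3-0.4s^2$. Therefore
\begin{equation*}
0<v'=\frac1{s^2}-\frac1{\sinh^2s}=\frac1{s^2+s^2/H}\le\frac1{3+0.6s^2}\le\frac13 .
\end{equation*}
In particular, $s/\sinh s=e^{-s}(s+s\coth s)\le e^{-s}(1+s+s^2/3)$. It follows that
\begin{equation*}
v'\varkappa\le e^{-(1+a)s}G(s),\qquad G(s)=\frac{1+s+s^2/3}{3+0.6s^2}.
\end{equation*}
The quadratics $0.1-\frac2{15}s+0.22s^2$ and $1.52-s+0.17s^2$ have no real zeros. This gives $G\le\frac13(1+1.1s)$ and $G\le0.84$, and hence $G\le\frac13(1+1.1\min\{s,\ln4\})$. By \eqref{parts},
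\begin{align*}
m_0&\le\tfrac12+\tfrac13\big(\tfrac23+1.1\cdot\tfrac49\big)<0.9&&\text{for }a=\tfrac12,\\
m_0&\le-\tfrac12+\tfrac13(2+1.1\cdot2)=0.9&&\text{for }a=-\tfrac12 .
\end{align*}
Formula \eqref{parts} also shows that $m_0$ is convex in $a$, so $m_0\le0.9$ throughout. Moreover, $m_1\le1+0.84\cdot4=4.36$. Thus $m_{1/3}\le(m_0^2m_1)^{1/3}<1.53$.

It remains to bound $m_{-1/2}$. For $s\le\ln4$, the inequality $\sinh s\ge s\cosh(s/2)$ gives $\varkappa\le2/(1+e^{-s})\le1.6$. For $s\ge\ln4$ we have $\varkappa\le2se^{-s/2}/(1-e^{-2s})\le\frac4e\cdot\frac{16}{15}<1.6$.

If $v(s)\le0$, then $|v(s)|\le\frac12$ and $Q(s)\le0.4$. If $v(s)>0$, let $s_0\ge0$ be the least point with $v(s_0)\ge0$. Either $v(s_0)=0$, or $s_0=0$, $v(s_0)\le\frac12$ and $\varkappa(s_0)=1$. Since $v\ge3vv'$ on $[s_0,s]$, in both cases
\begin{equation*}
\varkappa(s)\le\varkappa(s_0)\,e^{\frac32v(s_0)^2}e^{-\frac32v(s)^2}\le1.6\,e^{-\frac32v(s)^2}.
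\end{equation*}
So $Q(s)\le1.6\cdot\frac2{3e}<0.4$ here as well. Finally,
\begin{equation*}
m_{-1/2}\le\frac23\,m_0+0.4\int_0^{9/4}\Big(s^{-1/2}-\frac23\Big)ds\le0.6+0.6 .
\end{equation*}
This proves Lemma 2.

We now show that the remainder is dominated by the convexity of the main term. Put
\begin{equation*}
D(h)=h^{1+r}-1-(1+r)(h-1)\ge0 .
\end{equation*}

\textbf{Lemma 3.}
\textit{For $0<r<1$, $\theta\in[0,1]$ and $h>0$, we have $R_\theta(h)\le M(1/2)D(h)$.}

\textbf{Proof.}
Suppose that $\omega(s)\le A_\sigma s^\sigma$ for all $s$, where $\sigma\in\{0,\frac13,\frac12\}$. Since $Q=4((\sqrt\varkappa)')^2$,
\begin{equation*}
2\Big|\sqrt{\varkappa(\lambda h)}-\sqrt{\varkappa(\lambda)}\Big|\le\lambda\left|\int_1^h\sqrt{Q(\lambda x)}\,dx\right| .
\end{equation*}
Minkowski's inequality in $L_2(\lambda^{\sigma-r}d\lambda)$ then yields
\begin{equation}\label{mink}
R_\theta(h)\le A_\sigma m_{\sigma-r}\,\Omega_\sigma(h),\qquad
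\Omega_\sigma(h)=h^\sigma\Big(\frac{h^\eta-1}\eta\Big)^2,\quad\eta=\frac{1+r-\sigma}2 .
\end{equation}

\textit{The case $0<r\le\frac12$.}
Let $D_1=2D/(r(1+r))$. The functions $h^{-1-r}\Omega_\sigma(h)$ and $h^{-1-r}D_1(h)$ vanish at $h=1$. Their derivatives are, respectively,
\begin{equation*}
2h^{-2-r}\,h^\sigma\,\frac{h^\eta-1}\eta\qquad\text{and}\qquad2h^{-2-r}(h-1).
\end{equation*}
For $h\ge1$ take $\sigma=0$. Then $(h^\eta-1)/\eta\le h-1$, so $\Omega_0\le D_1$. For $h\le1$ take $\sigma=\frac13$. Then $\eta\ge\frac13$ and
\begin{equation*}
h^{1/3}\,\frac{1-h^\eta}\eta\le3h^{1/3}(1-h^{1/3})\le1-h,
\end{equation*}
so $\Omega_{1/3}\le D_1$. Lemma 2 and log-convexity give $m_{-r}\le1.2$ and $m_{1/3-r}\le1.53$. Hence, by \eqref{mink},
\begin{equation*}
R_\theta(h)\le\max\{0.31\cdot1.2,\ 0.27\cdot1.53\}\,D_1(h)\le\frac{0.83}{r(1+r)}\,D(h).
\end{equation*}
On the other hand, $U_{1/2}(s)=1-1/\cosh(s/2)$ is a distribution function on $(0,\infty)$ with mean $\pi$. By Jensen's inequality, $rM(1/2)=\int_0^\infty s^{-r}dU_{1/2}(s)\ge\pi^{-r}$. The function $(1+r)\pi^{-r}$ is log-concave and exceeds $0.84$ at $r=0$ and at $r=\frac12$. Thus $r(1+r)M(1/2)>0.84$, which settles this case.

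\textit{The case $\frac12\le r<1$.}
Take $\sigma=\frac12$, so that $\eta=(2r+1)/4$. The function
\begin{equation*}
D(h)-\eta^2\Omega_{1/2}(h)=2h^{(2r+3)/4}-h^{1/2}-1-(1+r)(h-1)
\end{equation*}
is convex and has a double zero at $h=1$, so it is nonnegative. By \eqref{mink} and Lemma 2,
\begin{equation*}
R_\theta(h)\le P_1(r)D(h),\qquad P_1(r)=\frac{4\cdot0.9^{\,2-2r}\,1.2^{\,2r-1}}{(2r+1)^2}.
\end{equation*}
Formula \eqref{Phi} with $\beta=0$ and $\theta=\frac12$ gives
\begin{equation*}
M(1/2)=\frac{2\pi^{-r}}{\sin(r\pi/2)}\sum_{\nu=0}^\infty\frac{(-1)^\nu}{(2\nu+1)^{r+1}}\ge P_2(r):=2\pi^{-r}(1-3^{-1-r}).
\end{equation*}
The ratio $P_1/P_2$ is log-convex on $[\frac12,1]$. At the endpoints,
\begin{equation*}
P_1(\tfrac12)=0.9<0.91<P_2(\tfrac12),\qquad P_1(1)<0.54<0.56<P_2(1).
\end{equation*}
Therefore $P_1\le P_2$ on the whole interval. This proves Lemma 3.

We can now obtain \eqref{key} for $0\le\beta\le r$. Put $g=c_+f^++c_-f^-$. Apply Lemma 1 to $f^+$ with $\theta=\theta_0$ and to $f^-$ with $\theta=1-\theta_0$. In both cases the test points are $y_j=x_j+\theta_0h_j$. By \eqref{sums}, Lemma 3 and \eqref{theta0}, for any constant $c$,
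\begin{align*}
2N\max|g-c|&\ge\sum_j(-1)^jh_j\,g(y_j)\\
&\ge\Phi(\theta_0)\sum_jh_j^{1+r}-(c_++c_-)M(1/2)\sum_jD(h_j)\\
&\ge\Phi(\theta_0)\sum_j\big(1+(1+r)(h_j-1)\big)=2N\pi^{-r}K_{r,\beta}.
\end{align*}
In view of \eqref{repr}, this is \eqref{key}.

In the remaining case we have $\max\{r,\beta_0\}\le\beta\le1$, and \eqref{key} follows from \eqref{Ksector} and the next lemma.

\textbf{Lemma 4.}
\textit{If $0<r<1$, $\beta_0\le\beta\le1$, $\varphi\in\Gamma_N$ and $c\in\mathbb R$, then}
\begin{equation*}
\|B_{r,\beta}\ast\varphi-c\|_C\ge\frac4{\pi N^r}\sin\frac{\beta\pi}2\sum_{\nu=0}^\infty\frac1{(2\nu+1)^{r+1}} .
\end{equation*}

\textbf{Proof.}
Let $\varphi$ jump by $2\varepsilon_j=\pm2$ at the points $t_j$. For $|z|<1$ put
\begin{equation*}
\zeta(z)=-\sum_j\varepsilon_j\ln(1-ze^{-it_j})=\sum_{k=1}^\infty\zeta_kz^k .
\end{equation*}
Then $\zeta_k=O(1/k)$, and $\frac2\pi\operatorname{Im}\zeta$ is the Poisson integral of $\varphi$. Thus $e^\zeta$ is a rational function of degree $N$ that equals $1$ at the origin. Its real part is positive in the disc and vanishes on the circle away from the poles. Consequently $b=(e^\zeta-1)/(e^\zeta+1)$ is a Blaschke product of degree $N$ with $b(0)=0$.

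By Herglotz's theorem there are probability measures $\mu_\pm$ such that
\begin{equation*}
e^{\pm\zeta(z)}=1+2\sum_{k=1}^\infty z^k\int e^{-ikt}d\mu_\pm(t).
\end{equation*}
The measure $\mu=\frac12(\mu_+-\mu_-)$ annihilates constants and has norm at most $1$. Also $\sinh\zeta=\sum H_kz^k$ with $H_k=2\int e^{-ikt}d\mu$. Put $\gamma=(1-\beta)\pi/2$. The hypothesis on $\beta$ means that $0\le\tan\gamma\le\pi/2$. Since
\begin{equation*}
(B_{r,\beta}\ast\varphi)(t)=-\frac2\pi\operatorname{Re}\Big(e^{i\gamma}\sum_{k=1}^\infty k^{-r}\zeta_ke^{ikt}\Big),
\end{equation*}
integration against $-\mu$ gives
\begin{equation}\label{J}
\|B_{r,\beta}\ast\varphi-c\|_C\ge J(\varphi):=\frac1\pi\operatorname{Re}\Big(e^{i\gamma}\sum_{k=1}^\infty k^{-r}\zeta_k\overline{H_k}\Big).
\end{equation}
Both series converge absolutely.

For $\zeta=X+iY$ with $|Y|<\pi/2$, define
\begin{align*}
V(\zeta)&=\operatorname{Re}\big(e^{i\gamma}\zeta\,\overline{\sinh\zeta}\big)-\operatorname{Re}\big(e^{-i\gamma}\zeta\sinh\zeta\big)+2\sin\gamma\,\operatorname{Im}\cosh\zeta\\
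&=2\cos\gamma\;Y\sin Y\cosh X+2\sin\gamma\,(\sin Y-Y\cos Y)\sinh X .
\end{align*}
The function $1/Y-\cot Y$ increases from $0$ to $2/\pi$ on $(0,\pi/2]$. Hence $|\sin Y-Y\cos Y|\le\frac2\pi Y\sin Y$, and so $V\ge0$.

The last two terms in the definition of $V$ are harmonic and vanish at the origin. The mean of $V(\zeta(z))$ over the circle $|z|=e^{-y}$ therefore equals $\operatorname{Re}\big(e^{i\gamma}\sum\zeta_k\overline{H_k}e^{-2ky}\big)$. Multiply this by $y^{r-1}$ and integrate over $y>0$. With $V_1(w)=V\big(\ln\frac{1+w}{1-w}\big)\ge0$ and $dA$ the area measure, we get
\begin{equation}\label{area}
J(\varphi)=\frac{2^{r-1}}{\pi^2\Gamma(r)}\iint_{|z|<1}V_1(b(z))\Big(\ln\frac1{|z|}\Big)^{r-1}\frac{dA(z)}{|z|^2}.
\end{equation}

For all but finitely many $w$ in the disc, the equation $b(z)=w$ has $N$ distinct nonzero roots $z_l(w)$. Since $b(0)=0$, Vi\`ete's formula shows that their product is $w$ times a constant of modulus $1$. So the numbers $y_l=\ln(1/|z_l|)$ and $g_l=wz_l'(w)/z_l(w)$ satisfy
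\begin{equation*}
\sum_{l=1}^Ny_l=\ln\frac1{|w|},\qquad\sum_{l=1}^Ng_l=1 .
\end{equation*}
By the Cauchy--Schwarz inequality and the concavity of $y^{1-r}$,
\begin{equation*}
\sum_ly_l^{r-1}|g_l|^2\ge\Big(\sum_ly_l^{1-r}\Big)^{-1}\ge N^{-r}\Big(\ln\frac1{|w|}\Big)^{r-1}.
\end{equation*}
The substitution $w=b(z)$ turns the integral in \eqref{area} into
\begin{equation*}
\iint_{|w|<1}V_1(w)\sum_ly_l^{r-1}|g_l|^2\,\frac{dA(w)}{|w|^2}.
\end{equation*}
For $\varphi=\varphi_1$ we have $b(z)=z$. It follows that $J(\varphi)\ge N^{-r}J(\varphi_1)$. Finally, for $\varphi_1$ we have $\zeta_k=2/k$ and $H_k=2$ when $k$ is odd, and both vanish when $k$ is even. Thus $J(\varphi_1)=\frac4\pi\cos\gamma\sum(2\nu+1)^{-r-1}$, and \eqref{J} proves Lemma 4.

Inequality \eqref{key} now holds whenever \eqref{cond} does. This completes the proof of Theorem 2.

Together with the known upper bounds, Theorem 2 gives the exact values.

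\textbf{Theorem 3.}
\textit{Let $0<r<1$, let $\beta$ satisfy \eqref{cond}, and let $(p,X)$ be $(\infty,C)$ or $(1,L)$. Then for every $n\in\mathbb N$ and $m\in\{2n-1,2n\}$,}
\begin{equation}\label{main}
d_m(W^r_{\beta,p},X)=\delta_m(W^r_{\beta,p},X)=E_n(W^r_{\beta,p})_X=\frac{K_{r,\beta}}{n^r},
\end{equation}
\textit{with $K_{r,\beta}$ given by \eqref{K}. This holds for all real $\beta$ if $\beta_0\le r<1$. For every $r\in(0,1)$ it holds for $W^r_p$, for $\widetilde W^r_p$ and for all $\beta\in\mathbb Z$. In particular,}
\begin{align}
d_m(W^r_p,X)&=\frac{4\sin(r\pi/2)}{\pi n^r}\sum_{\nu=0}^\infty\frac1{(2\nu+1)^{r+1}},\label{weyl}\\
d_m(W^r_{1,p},X)&=\frac4{\pi n^r}\sum_{\nu=0}^\infty\frac1{(2\nu+1)^{r+1}},\label{odd}\\
d_m(W^r_{0,p},X)&=\frac4{\pi n^r}\sum_{\nu=0}^\infty\frac{(-1)^\nu}{(2\nu+1)^{r+1}}.\label{even}
\end{align}

\textbf{Proof.}
Both widths are nonincreasing in $m$, and $d_m\le\delta_m$. So \eqref{main} follows from \eqref{upper} and Theorems 1 and 2.

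If $r\ge\beta_0$, every $\beta$ satisfies \eqref{cond}. For any $r\in(0,1)$, so do the values $\beta^*=0$, $r$ and $1$. For $\widetilde W^r_p$ we have $\beta^*=1-r$, which is at most $r$ when $r\ge\frac12$ and exceeds $\beta_0$ when $r<\frac12$.

Formulas \eqref{weyl} and \eqref{odd} are cases of \eqref{Ksector}. For $\beta=0$ the function $\Phi$ is concave and symmetric about $\frac12$, so the maximum in \eqref{K} is attained at $x=\pi/2$. This gives \eqref{even} and completes the proof of Theorem 3.

Theorem 3 shows that the best approximations found by Dzyadyk \cite{Dzyadyk53} for the Weyl classes of order $0<r<1$ cannot be improved by any subspace of dimension $2n-1$ or $2n$. For the Weyl--Nagy classes of these orders, one region of parameters is left open: we neither prove nor disprove \eqref{main} when $r<\beta^*<\beta_0$.

\end{document}
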